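# A short proof that the generic link of maximal minors is strongly F-regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandey and Tarasova proved that the generic link of the ideal of maximal minors of a generic matrix is strongly $F$-regular in positive characteristic and has rational singularities in characteristic zero. We give a direct proof that uses neither induction nor linkage theory. It rests on one Jacobian minor $c$. Inverting $c$ turns the link into a localized polynomial ring, and one leading monomial shows that Frobenius splits along $c$.

## 1. Introduction

Let $K$ be a field and let $X=(x_{kj})$ be a $t\times n$ matrix of indeterminates, with $1\le t\le n$. Put $h=n-t$. For a $t$-element set $L\subseteq\{1,\dots,n\}$, let $\Delta_L$ be the maximal minor of $X$ on the columns $L$. These minors generate the ideal $I_t(X)$, which has height $h+1$. Adjoin indeterminates $u_{i,L}$ for $0\le i\le h$, and set

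$$
S=K[X,u_{i,L}],\qquad a_i=\sum_L u_{i,L}\Delta_L,
$$

$$
I=I_t(X)S,\qquad \mathfrak a=(a_0,\dots,a_h),\qquad J=\mathfrak a:I .
$$

The ring $A=S/J$ is the *generic link* of $K[X]/I_t(X)$. The choice of generators of $I_t(X)$ does not matter; see the remark at the end.

**Theorem** (Pandey–Tarasova [PT, Theorem 6.3]).

1. *If $K$ has characteristic zero, then $A$ has rational singularities.*
2. *If $K$ is an $F$-finite field of characteristic $p>0$, then $A$ is strongly $F$-regular.*

### Previous work

The simplest earlier proof of the full theorem that I know is the one in [PT]. It applies Glassbrenner's criterion [G] and proceeds by induction on $t$.

- The base case $t=1$ is a separate theorem [PT, Theorem 5.1]. Its proof uses the Huneke–Ulrich equations for that link, the Peskine–Szpiro symmetry of linkage, an auxiliary regular sequence and a specially chosen term order.
- The inductive step uses the Huneke–Ulrich theorem that $J$ is prime, a second leading-term computation, and a change of both sets of variables that relates $A_{x_{1n}}$ to a smaller generic link.

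Pandey [P] isolated the leading-term property that makes generic links $F$-pure. He also proved the analogous theorem for Pfaffians, again by induction from the base case in [PT]. Pandey and Varbaro [PV] proved the stronger result that the Rees algebra and associated graded ring of $J$ are strongly $F$-regular. Their work uses the free resolution of $J$ and a combinatorial study of its initial ideal.

Over $\mathbb C$, part (1) also follows from Niu's multiplier-ideal criterion [N, Corollary 3.5], together with the Cohen–Macaulayness and the log canonical threshold of determinantal varieties.

### What is new

The theorem is not new; the proof is. We replace the whole induction, including its base case, by the single element

$$
c=\det\left(\frac{\partial a_i}{\partial x_{tj}}\right)_{1\le i,j\le h}.
$$

Note that $a_0$ is left out. Empty determinants and products equal $1$. With $f=a_0a_1\cdots a_h$, we prove two facts, for all $t$ and $n$ at once.

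- For $q>h$, the polynomial $cf^{q-1}$ contains a monomial with all exponents less than $q$.
- The ring $A_c$ is a localization of a polynomial ring.

Both are elementary computations with determinants. We need no equations for $J$, no regular sequences, and no prior knowledge that $I$ or $J$ is prime, unmixed or Cohen–Macaulay. The proof of (2) quotes only the fact that $F$-finite regular rings are strongly $F$-regular. Part (1) then follows from Smith's theorem, as in [PT].

We keep three ideas from [PT], and reprove what we need of them: the multiplier $f^{q-1}$, which goes back to Fedder [F]; its compatibility with colon ideals; and the diagonal terms of adjacent minors. Using Jacobian minors as test elements is a classical idea of Hochster and Huneke. See [KM] for an application to determinantal rings.

## 2. Two computations

In this section $K$ is any field.

**Lemma 1.** *For every integer $q\ge2$ with $q>h$, the polynomial $cf^{q-1}$ contains, with coefficient $\pm1$, a monomial $\mu$ all of whose exponents are less than $q$. In particular, $c\ne0$.*

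*Proof.* Consider the $t$-element sets of columns

$$
D_i=\{i+1,\dots,i+t\}\quad(0\le i\le h),\qquad
E_i=\{i\}\cup\{h+2,\dots,n\}\quad(1\le i\le h).
$$

Put $v_i=u_{i,D_i}$ and $w_i=u_{i,E_i}$. These variables are distinct, since $i\in E_i\setminus D_i$. Set all other $u$-variables to zero, and denote this operation by a bar. It only deletes terms, so it suffices to find $\mu$ in $\bar c\,\bar f^{\,q-1}$. We have

$$
\bar a_0=v_0\Delta_{D_0},\qquad \bar a_i=v_i\Delta_{D_i}+w_i\Delta_{E_i}\quad(1\le i\le h).
$$

For $i\ge1$, the polynomial $\bar a_i$ involves no column $j<i$, and it involves column $i$ only through $\Delta_{E_i}$. So the matrix defining $\bar c$ is upper triangular. Its diagonal entries are $\pm w_i\delta$, where $\delta$ is the minor of $X$ on rows $1,\dots,t-1$ and columns $h+2,\dots,n$. Thus

$$
\bar c=\pm\, w_1\cdots w_h\,\delta^h .
$$

Use the lexicographic order with the $v_i$ first, then the $w_i$, then $x_{11}>x_{12}>\dots>x_{tn}$, row by row. The leading term of a minor is the product of its main diagonal. Let $d_i$ be the product of the entries $x_{kj}$ of $X$ with $j-k=i$. Then $\bar a_i$ has leading term $v_id_i$, and $\delta$ has leading term $d_{h+1}$. Hence the leading term of $\bar c\,\bar f^{\,q-1}$ is $\pm\mu$, where

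$$
\mu=w_1\cdots w_h\;d_{h+1}^{\,h}\prod_{i=0}^h(v_id_i)^{q-1}.
$$

Different diagonals of $X$ share no variable, so every nonzero exponent in $\mu$ is $1$, $h$ or $q-1$. ∎

**Lemma 2.** *The ring $A_c$ is a localization of a polynomial ring over $K$ at a nonzero element. In particular, it is a regular domain.*

*Proof.* Let $N=(\partial a_i/\partial x_{tj})$, with $1\le i\le h$ and $1\le j\le n$. Split off the first $h$ columns of $N$ and of $X$:

$$
N=(M\mid N'),\qquad X=(X'\mid Y).
$$

Then $\det M=c$ and $\det Y=\Delta_H$, where $H=\{h+1,\dots,n\}$. Each $a_i$ is an alternating multilinear function of the rows of $X$. Therefore $N$ does not involve the last row of $X$, and

$$
\sum_{j=1}^n N_{ij}x_{kj}=\begin{cases}a_i&\text{if }k=t,\\ 0&\text{if }k<t.\end{cases}\tag{$*$}
$$

Let $Q\subseteq S$ be the polynomial ring in all the variables except $x_{t1},\dots,x_{th}$ and the $u_{0,L}$. It contains the entries of $N$ and $Y$. Put $B=Q_c$. The matrix $M$ is invertible over $B$, so by $(*)$ the equations $a_1=\dots=a_h=0$ just solve for $x_{t1},\dots,x_{th}$ as elements of $B$. Thus

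$$
S':=S_c/(a_1,\dots,a_h)=B[u_{0,L}:\text{all }L].
$$

This is a domain, and $\Delta_H\in Q$ is nonzero in it.

In $S'$, identity $(*)$ reads $X'M^{\mathsf T}+YN'^{\mathsf T}=0$. Hence $X=YC$, where

$$
C=\big(-(M^{-1}N')^{\mathsf T}\ \big|\ \mathrm{Id}_t\big)
$$

has entries in $B$. Taking maximal minors gives $\Delta_L=\Delta_H\gamma_L$, with $\gamma_L\in B$ and $\gamma_H=1$. Consequently

$$
IS'=(\Delta_H),\qquad \mathfrak aS'=(a_0)=(\Delta_H\,\ell),\qquad\text{where}\quad \ell=u_{0,H}+\sum_{L\ne H}\gamma_Lu_{0,L}.
$$

Forming $\mathfrak a:I$ commutes with localization and with factoring out elements of $\mathfrak a$. So $JS'=(\Delta_H\ell):(\Delta_H)=(\ell)$, and

$$
A_c=S'/(\ell)\cong B[u_{0,L}:L\ne H].\qquad ∎
$$

## 3. Positive characteristic

Let $R$ be a ring of characteristic $p$, and let $q=p^e$ with $e\ge1$. An additive map $\varphi\colon R\to R$ is *$q^{-1}$-linear* if $\varphi(r^qz)=r\varphi(z)$ for all $r,z\in R$. An $F$-finite Noetherian domain $R$ is *strongly $F$-regular* if every nonzero $d\in R$ is sent to $1$ by a $q^{-1}$-linear map, for some $q$. This says exactly that the $R$-linear map $R\to R^{1/q}$ with $1\mapsto d^{1/q}$ splits.

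We use the following standard criterion of Hochster and Huneke [HH, Theorem 3.3], and include its proof for completeness.

**Criterion.** *Let $R$ be an $F$-finite Noetherian ring and let $c\in R$. Suppose that $R_c$ is a regular domain and that $\varphi(c)=1$ for some $q^{-1}$-linear map $\varphi\colon R\to R$. Then $R$ is a strongly $F$-regular domain.*

*Proof.* If $cz=0$, then $z=\varphi(cz^q)=0$. So $R\subseteq R_c$, and $R$ is a domain.

Let $0\ne d\in R$. Since $F$-finite regular rings are strongly $F$-regular [HH, Theorem 3.1], some $q_1^{-1}$-linear map $\psi$ on $R_c$ sends $d$ to $1$. As $R$ is a finite module over $R^{q_1}$, we have $c^m\psi(R)\subseteq R$ for all large $m$. Take $m=1+q+\dots+q^{k-1}$ with $k$ large. From $\varphi(c^{1+qj})=c^j$ we get $\varphi^k(c^m)=1$. Thus $\varphi^k\circ(c^m\psi)$ is a $(q^kq_1)^{-1}$-linear map on $R$ that sends $d$ to $1$. ∎

**Proof of part (2).** By Lemma 2 and the Criterion, it suffices to find a $q^{-1}$-linear map on $A$ that sends $c$ to $1$. Fix $q=p^e>h$ with $e\geq1$, and let $\varepsilon\mu$ be the term of $cf^{q-1}$ given by Lemma 1, where $\varepsilon=\pm1$.

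Choose a $q^{-1}$-linear map $\pi\colon K\to K$ with $\pi(1)=1$, by projecting $K^q$-linearly onto $K^q$ and then taking $q$-th roots. Define an additive map $\theta\colon S\to S$ by

$$
\theta(\lambda\mu\nu^q)=\pi(\lambda)\,\nu\qquad(\lambda\in K,\ \nu\text{ a monomial}),
$$

and let $\theta$ kill all other terms. Since the exponents of $\mu$ are less than $q$, the monomials $\mu\nu^q$ are exactly those whose exponents are congruent to those of $\mu$ modulo $q$. Hence $\theta$ is $q^{-1}$-linear, and so is

$$
\varphi(z)=\theta(\varepsilon f^{q-1}z).
$$

The polynomial $cf^{q-1}$ is homogeneous, so $\mu$ is its only monomial divisible by $\mu$. Therefore $\varphi(c)=1$.

For $z\in S$ we have

$$
\varphi(a_iz)=a_i\,\theta\big(\varepsilon(f/a_i)^{q-1}z\big),
$$

so $\varphi(\mathfrak a)\subseteq\mathfrak a$. If $z\in J$ and $b\in I$, then $b\,\varphi(z)=\varphi(b^qz)\in\varphi(\mathfrak a)\subseteq\mathfrak a$. Thus $\varphi(J)\subseteq J$, and $\varphi$ induces the required map on $A$. ∎

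## 4. Characteristic zero

We use the following case of Smith's theorem [S, Theorem 4.3].

> Let $R$ be a flat, finitely generated $\mathbb Z[1/m]$-algebra such that $R/pR$ is $F$-rational for all primes $p\nmid m$. Then $R\otimes K$ has rational singularities for every field $K$ of characteristic zero.

**Proof of part (1).** Strongly $F$-regular rings are $F$-rational, since all ideals in all their localizations are tightly closed [HH, Theorem 3.1]. So we only need to check that forming $A$ commutes with reduction modulo almost all primes.

Write $S_k,\mathfrak a_k,A_k$ for the objects of §1 defined over a coefficient ring $k$. Then $A_k$ is the image of the map

$$
S_k\longrightarrow (S_k/\mathfrak a_k)^{\binom nt},\qquad z\longmapsto(z\Delta_L)_L .
$$

For $k=\mathbb Z$, this gives an exact sequence of finite $S_{\mathbb Z}$-modules

$$
0\longrightarrow A_{\mathbb Z}\longrightarrow (S_{\mathbb Z}/\mathfrak a_{\mathbb Z})^{\binom nt}\longrightarrow W\longrightarrow0 .
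$$

By generic freeness, there is $m\ge1$ such that $A_{\mathbb Z}[1/m]$ and $W[1/m]$ are free over $\mathbb Z[1/m]$. The sequence therefore stays exact after tensoring with any field $k$ in which $m\ne0$. For such a field we get $A_{\mathbb Z}\otimes k=A_k$.

By part (2), $A_{\mathbb Z}\otimes\mathbb F_p$ is strongly $F$-regular for all $p\nmid m$. By Smith's theorem, $A_K=A_{\mathbb Z}\otimes K$ has rational singularities. ∎

**Remark (other generating sets).** A generic link can be formed from any generators $g_1,\dots,g_r$ of $I_t(X)$, using $a_i=\sum_j u_{ij}g_j$. Appending a generator $g_{r+1}=\sum_j b_jg_j$ replaces $u_{ij}$ by $u_{ij}+b_ju_{i,r+1}$. This is a change of variables, so the new link ring is a polynomial ring over the old one. Comparing two generating sets with their union shows that their link rings become isomorphic after adjoining variables, as in [HU, Proposition 2.4]. Strong $F$-regularity and rational singularities each hold for a ring if and only if they hold for a polynomial ring over it. So the theorem holds for every choice of generators.
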